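\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\newtheorem*{Rk}{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\EE{\mathcal{E}}
\def\I{\mathcal{I}}

\begin{document}
\title{Small values of branching processes in random environment:
a proof without spine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical branching process in random environment $(Z_n:n\geq 0)$ is
unlikely to be both alive and small after many generations. When extinction is
possible, Bansaye and B\"oinghoff showed that $\P(Z_n=j\,|\,Z_0=k)$ has an
exponential rate $\varrho$, and they expressed $\varrho$ through derivatives of
the offspring generating functions. Their proof uses Geiger's spine
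construction of the tree conditioned on survival.

We prove the same theorem, under the same hypotheses, in about one page. One
application of the chain rule places their expression between two consecutive
return probabilities of the Markov chain $Z$, up to constant factors. As a
complement, we obtain $\varrho>0$ without the spine, under a weaker assumption
than theirs.
\end{abstract}

\section{Introduction}

In a branching process in random environment (BPRE), the members of a
generation reproduce independently according to a common law, and this law is
drawn afresh at each generation \cite{SW,AK}. We are concerned with the
probability that a supercritical BPRE has a given positive size at a late time
$n$.

For a Galton--Watson process with generating function $f$ and extinction
probability $p_e\in(0,1)$, this probability decays with rate $-\log f'(p_e)$,
see \cite[Chapter I, Section 11]{AN}. For a BPRE in which every individual has
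a child, we refer to \cite{BBe}, and to \cite{GLM} for exact asymptotics. The
case where individuals may be childless was settled by Bansaye and B\"oinghoff
\cite[Theorem 2.1]{BB}, who proved that a rate $\varrho$ exists and gave a
formula for it. This rate enters the lower large deviations of the process
\cite{BBlow}, and the results of \cite{BB} are used for limit theorems in
\cite{BD}. The linear fractional case is studied further in \cite{Bo}, and
immigration is added in \cite{ZZ}.

The formula for $\varrho$ is immediate if some environments allow both zero
children and exactly one child. In general, the only proof known to us is that
of \cite{BB}, which relies on the construction of Geiger \cite{Ge}. Our purpose
is to replace it by a direct computation. Section \ref{results} contains the
statements and a comparison of the two arguments. The theorem is proved in
Section \ref{prooftheo}. Section \ref{proofprop}, which is not needed for the
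theorem, deals with the positivity of $\varrho$.

\medskip

We keep the notation of \cite{BB}. Let $Q$ be a random probability measure on
$\N_0=\{0,1,2,\ldots\}$, and let the environment $\EE=(Q_1,Q_2,\ldots)$ consist
of independent copies of $Q$. Under $\P_k$ we have $Z_0=k$ and, given $\EE$ and
$Z_0,\ldots,Z_{n-1}$, the variable $Z_n$ is a sum of $Z_{n-1}$ independent
variables with law $Q_n$. Since the $Q_n$ are i.i.d., $Z$ is a time-homogeneous
Markov chain under $\P_k$, and we write
\[
p_n(k,j):=\P_k(Z_n=j).
\]
Let $f$ and $f_n$ be the generating functions of $Q$ and $Q_n$. We put
$f_{i,n}:=f_{i+1}\circ\cdots\circ f_n$ for $i<n$ and $f_{n,n}(s):=s$, so that
almost surely
\begin{equation}\label{pgf}
f_{0,n}(s)^k=\sum_{l\geq 0}\P_k(Z_n=l\,|\,\EE)\,s^l\qquad(0\leq s\leq 1).
\end{equation}
Empty products and $0^0$ are equal to $1$.

Finally, let $X:=\log f'(1)$ be the logarithm of the mean of $Q$. The process
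is supercritical if $\E[X]>0$, where the value $+\infty$ is allowed. This
forces $Q(0)<1$ a.s. Hence, almost surely, every $f_n$ maps $[0,1)$ into
$[0,1)$, and the compositions $f_{i,n}$ can be differentiated on $[0,1)$ by the
chain rule without any moment condition.

\section{The rate of decrease for a small surviving population}\label{results}

Consider the family sizes which can occur in the same environment as a
childless individual, and the population sizes to which they lead:
\begin{align*}
\I&:=\big\{z\geq 1:\ \P(Q(0)>0,\,Q(z)>0)>0\big\},\\
Cl(\I)&:=\big\{j\geq 1:\ p_n(z,j)>0\text{ for some }z\in\I,\ n\geq 0\big\}.
\end{align*}
If $\E[X]>0$ and $\P_1(Z_1=0)>0$, then $\P(0<Q(0)<1)>0$ and $\I$ is not empty.
For $z\in\I$ and $n\geq 1$, let
\[
\Phi_n(z):=\E\Big[Q_n(z)\,f_{0,n}(0)^{z-1}
\prod_{i=1}^{n-1}f_i'\big(f_{i,n}(0)\big)\Big].
\]

\begin{theo}\label{main}
Suppose that $\E[X]>0$ and $\P_1(Z_1=0)>0$. There is $\varrho\in[0,\infty)$
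such that, for all $k,j\in Cl(\I)$ and all $z\in\I$,
\[
\lim_{n\to\infty}\tfrac1n\log\P_k(Z_n=j)
=\lim_{n\to\infty}\tfrac1n\log\Phi_n(z)=-\varrho .
\]
\end{theo}

With $z=z_0:=\min\I$, this is Theorem 2.1 of \cite{BB}. The minimality of $z_0$
is used in the original proof, but it plays no role here.

The theorem has two parts. The first is that the transition probabilities share
a common rate. This is a classical property of communicating classes
\cite{VJ,Ki}, and we reproduce the subadditivity argument of
\cite[Lemma 4.1]{BB}.

The second part is the identification of this rate with that of $\Phi_n$, and
this is where the proofs differ. For $z_0=1$, it is observed in \cite{BB} that
one only has to differentiate $f_{0,n}$ at $0$. For $z_0>1$, the authors build
the conditioned tree along a spine and compute the probability that all its
side branches die out. This shows that $z_0\Phi_n(z_0)$ is the probability,
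starting from $z_0$ individuals, that generation $n$ consists of $z_0$
siblings. In particular, it is at most $p_n(z_0,z_0)$. For the reverse
comparison, they decompose $\{Z_n=z_0\}$ at the last environment allowing
childless individuals, use the spine again, and show which of two competing
exponential rates dominates. A second subadditivity argument gives the
convergence of $\frac1n\log\Phi_n(z_0)$.

All these steps are replaced by Lemma \ref{sandwich} below. Its point is that a
first derivative suffices for every $z$, provided that one differentiates the
generating function of $Z_{n-1}$ and evaluates it at $Q_n(0)$. The result is a
sum over the values of $Z_{n-1}$, and a single term of this sum gives the
reverse comparison.

\medskip

The spine is used once more in \cite{BB}, to show that $\varrho>0$. It can be
avoided there too, under the following condition.

\begin{ann}\label{negmom}
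For some $\alpha>0$, we have $\E\big[(1-Q(0))^{-\alpha}\big]<\infty$.
\end{ann}

\begin{prop}\label{positive}
Suppose that $\E[X]>0$ and that Assumption \ref{negmom} holds. There is
$\theta\in(0,1)$ such that
\[
\P_k(1\leq Z_n\leq N)\leq e\,k\,N^2\,\theta^n\qquad(k,N,n\geq 1).
\]
In particular, if $\P_1(Z_1=0)>0$, then $\varrho\geq-\log\theta>0$.
\end{prop}

In \cite[Proposition 2.2 (i)]{BB}, positivity is proved when $\E[|X|]<\infty$
and $Q(0)$ is a.s.\ bounded away from $1$. Under these conditions, Buraczewski
and Damek \cite[Lemma 3.1]{BD} showed that $\P_1(1\leq Z_n\leq e^{\delta n})$
decays exponentially for some $\delta>0$. Both statements follow from
Proposition \ref{positive}.

\section{Proof of Theorem \ref{main}: the last generation}\label{prooftheo}

We fix $z\in\I$ and set, for $l\geq1$,
\[
c_l:=\E\big[\,l\,Q(z)\,Q(0)^{l-1}\big].
\]
This is the probability that, among $l$ individuals, one has $z$ children and
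the others have none. Since $z\in\I$,
\begin{equation}\label{onestep}
0<c_l\leq p_1(l,z)\qquad(l\geq 1).
\end{equation}
The two parts of the theorem correspond to the next two lemmas.

\begin{lemma}\label{common}
There is $\varrho\in[0,\infty)$ such that $\frac1n\log p_n(k,j)\to-\varrho$ for
all $k,j\in Cl(\I)$.
\end{lemma}

\begin{proof}
The Markov property gives $p_{n+m}(z,z)\geq p_n(z,z)\,p_m(z,z)$, and
$p_1(z,z)>0$ by \eqref{onestep}. Thus $u_n:=-\log p_n(z,z)$ is finite,
nonnegative and subadditive. By Fekete's lemma, $u_n/n$ converges to
$\varrho:=\inf_{n\geq1}u_n/n\in[0,\infty)$.

As \eqref{onestep} holds for each element of $\I$, all of $\I$ can be reached
from $z$, and hence so can all of $Cl(\I)$. Choose $a,b\geq0$ with $p_a(z,j)>0$
and $p_b(z,k)>0$. For $n>a$, the Markov property and \eqref{onestep} yield
\[
c_k\,p_{n-a-1}(z,z)\,p_a(z,j)\ \leq\ p_n(k,j)\ \leq\
\frac{p_{n+b+1}(z,z)}{p_b(z,k)\,c_j},
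\]
and both bounds are equal to $e^{-\varrho n+o(n)}$.
\end{proof}

\begin{lemma}\label{sandwich}
For every $n\geq 1$,
\begin{equation}\label{identity}
z\,\Phi_n(z)=\sum_{l\geq 1}p_{n-1}(z,l)\,c_l ,
\end{equation}
and consequently
\begin{equation}\label{bounds}
c_z\,p_{n-1}(z,z)\ \leq\ z\,\Phi_n(z)\ \leq\ p_n(z,z).
\end{equation}
\end{lemma}

\begin{proof}
We write \eqref{pgf} for generation $n-1$ with $k=z$ and differentiate. Almost
surely, for all $s\in[0,1)$,
\[
z\,f_{0,n-1}(s)^{z-1}\prod_{i=1}^{n-1}f_i'\big(f_{i,n-1}(s)\big)
=\sum_{l\geq 1}\P_z(Z_{n-1}=l\,|\,\EE)\;l\,s^{l-1}.
\]
Take $s=Q_n(0)=f_n(0)<1$, for which $f_{i,n-1}(s)=f_{i,n}(0)$. Multiplying by
$Q_n(z)$ and taking expectations of these nonnegative terms, we get
\[
z\,\Phi_n(z)=\sum_{l\geq1}
\E\Big[\P_z(Z_{n-1}=l\,|\,\EE)\cdot l\,Q_n(z)\,Q_n(0)^{l-1}\Big].
\]
The first factor depends only on $Q_1,\ldots,Q_{n-1}$ and the second only on
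$Q_n$, so \eqref{identity} follows by independence.

Keeping only the term $l=z$ in \eqref{identity} gives the lower bound in
\eqref{bounds}. The upper bound comes from $c_l\leq p_1(l,z)$ and the Markov
property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{common} gives the first limit, whose value does not involve $z$. By
the same lemma, both ends of \eqref{bounds} are equal to
$e^{-\varrho n+o(n)}$, which gives the second limit.
\end{proof}

\begin{Rk}
Supercriticality has served only to ensure that $Q(0)<1$ a.s. Theorem
\ref{main} therefore remains true with this condition in place of $\E[X]>0$.
\end{Rk}

\section{Proof of Proposition \ref{positive}: positivity of the rate}
\label{proofprop}

Here again we work with the first derivative of \eqref{pgf}. It is controlled
by a one-step drift inequality of Foster--Lyapunov type. The functions $g$ and
$h$ below, and the bound $h\leq 1$, are taken from the proof of
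\cite[Proposition 2.2 (i)]{BB}. The use of a small negative power parallels
\cite{BD}, where it is applied to the population size.

\begin{lemma}\label{drift}
Under the hypotheses of Proposition \ref{positive}, there are
$\varepsilon,\theta\in(0,1)$ such that
\[
\E\bigg[\frac{f'(s)}{(1-f(s))^{1+\varepsilon}}\bigg]
\leq\frac{\theta}{(1-s)^{1+\varepsilon}}\qquad(0\leq s<1).
\]
\end{lemma}

\begin{proof}
For $s\in[0,1)$, let
\[
g(s):=\frac{1-f(s)}{1-s}=\sum_{l\geq1}Q(l)\,(1+s+\cdots+s^{l-1}),
\qquad h(s):=\frac{f'(s)}{g(s)}.
\]
We have to show that $\sup_{s<1}\E[h(s)g(s)^{-\varepsilon}]<1$ for small
$\varepsilon>0$. The function $g$ is nondecreasing, with $g(0)=1-Q(0)\in(0,1]$
and $g(1-)=f'(1)$. Since $ls^{l-1}<1+s+\cdots+s^{l-1}$ for $l\geq 2$, we have
$0\leq h(s)\leq1$, and $h(s)<1$ on the event $\{Q(0)+Q(1)<1\}$. This event has
positive probability because $\E[X]>0$.

By Assumption \ref{negmom}, $\log g(0)$ is integrable. Monotone convergence
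then gives $\E[\log g(t)]\to\E[X]$ as $t\uparrow1$, and we fix $t\in(0,1)$ with
$\E[\log g(t)]>0$.

First, consider $s\geq t$. As $\varepsilon\downarrow0$, the quotient
$(g(t)^{-\varepsilon}-1)/\varepsilon$ decreases to $-\log g(t)$, and it is
integrable for $\varepsilon=\alpha$. Its expectation is thus negative for all
small $\varepsilon$, and then
\[
\sup_{t\leq s<1}\E\big[h(s)g(s)^{-\varepsilon}\big]
\leq\E\big[g(t)^{-\varepsilon}\big]<1 .
\]

Secondly, consider $s\leq t$. The map $s\mapsto\E[h(s)]$ is continuous by
dominated convergence, so $\beta:=\max_{0\leq s\leq t}\E[h(s)]<1$. From
$h(s)\leq 1\leq g(0)^{-\varepsilon}$, we get
$h(s)g(s)^{-\varepsilon}\leq h(s)g(0)^{-\varepsilon}
\leq h(s)+g(0)^{-\varepsilon}-1$. Hence
\[
\sup_{0\leq s\leq t}\E\big[h(s)g(s)^{-\varepsilon}\big]
\leq\beta+\E\big[g(0)^{-\varepsilon}\big]-1 .
\]
By Assumption \ref{negmom} and dominated convergence, the right-hand side tends
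to $\beta<1$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Fix $s\in[0,1)$ and let
\[
D_n:=\E\big[f_{0,n}'(s)\,(1-f_{0,n}(s))^{-1-\varepsilon}\big].
\]
For $n\geq1$ we have $f_{0,n}=f_1\circ f_{1,n}$, where $f_{1,n}$ is independent
of $f_1$ and distributed as $f_{0,n-1}$. We condition on $f_{1,n}$ and apply
Lemma \ref{drift} at the point $f_{1,n}(s)<1$. This gives
$D_n\leq\theta D_{n-1}$, so that $D_n\leq\theta^nD_0\leq\theta^n(1-s)^{-2}$.
Differentiating \eqref{pgf} and taking expectations, we obtain
\[
\sum_{l\geq1}l\,s^{l-1}p_n(k,l)
=k\,\E\big[f_{0,n}(s)^{k-1}f_{0,n}'(s)\big]
\leq k\,D_n\leq\frac{k\,\theta^n}{(1-s)^2}.
\]
It remains to choose $s=1-1/N$, for which
$ls^{l-1}\geq(1-1/N)^{N-1}\geq e^{-1}$ whenever $1\leq l\leq N$.
\end{proof}

\end{document}
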